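# A short proof that Korn's inequality characterizes John domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Kauranen proved that, for a bounded domain with the separation property, the John condition, Korn's inequality in $L^p$ and the solvability of the divergence equation in $W^{1,p}_0$ are equivalent. We give a short proof of the whole theorem, for all $n\ge2$ and $1<p<\infty$. It includes the solvability of the divergence equation on John domains, which the original proof quotes. We use no Whitney decomposition, no Bogovskiĭ operator and no earlier result about John domains.

## 1. Introduction

### 1.1. The theorem

Throughout, $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain, $1<p<\infty$ and $p'=p/(p-1)$. The function $\rho(x)=\operatorname{dist}(x,\partial\Omega)$ is 1-Lipschitz. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $f_\Omega$ for the mean of $f$, and $L^p_0(\Omega)$ for the functions in $L^p(\Omega)$ of mean zero. Matrices carry the Euclidean norm. For a vector field $u$ put
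$$Du=(\partial_ju_i)_{i,j},\qquad \varepsilon(u)=\tfrac12(Du+Du^T),\qquad \kappa(u)=\tfrac12(Du-Du^T).$$

The domain $\Omega$ is a **John domain** if there are $x_0\in\Omega$ and $C_J>0$ such that every $x\in\Omega$ is joined to $x_0$ by a curve $\gamma:[0,\ell]\to\Omega$, parametrized by arclength and starting at $x$, with $\rho(\gamma(t))\ge C_Jt$ for all $t$. We call such a curve a John curve.

The domain has the **separation property** [BK] if there are $x_0\in\Omega$ and $C_s\ge1$ such that for every $x\in\Omega$ there is a curve $\gamma:[0,1]\to\Omega$ from $x$ to $x_0$ with the following property. For each $t$, with $B=B(\gamma(t),C_s\rho(\gamma(t)))$, either $\gamma([0,t])\subset B$, or each point of $\gamma([0,t])\setminus B$ lies in a different component of $\Omega\setminus\partial B$ than $x_0$. We call such a curve a separation curve. It need not be rectifiable.

We consider three analytic conditions. In each, the constant is independent of $u$ or $f$.

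- $(K_p)$: every $u\in W^{1,p}(\Omega,\mathbb R^n)$ with $\int_\Omega\kappa(u)=0$ satisfies $\|Du\|_p\le C_K\|\varepsilon(u)\|_p$.
- $(\widehat K_p)$, for a fixed cube $Q\Subset\Omega$: every $u\in W^{1,p}(\Omega,\mathbb R^n)$ satisfies $\|Du\|_p\le C_K\big(\|\varepsilon(u)\|_p+\|Du\|_{L^p(Q)}\big)$.
- $(DE_p)$: for every $f\in L^p_0(\Omega)$ there is $v\in W^{1,p}_0(\Omega,\mathbb R^n)$ with $\operatorname{div}v=f$ and $\|v\|_{W^{1,p}}\le C\|f\|_p$.

**Theorem** (Jiang–Kauranen [JK]). *Let $\Omega\subset\mathbb R^n$, $n\ge 2$, be a bounded domain with the separation property. The following are equivalent:*

- *(i) $\Omega$ is a John domain;*
- *(ii) $(K_p)$ holds for some $p\in(1,\infty)$; (ii′) it holds for all such $p$;*
- *(iii) $(\widehat K_p)$ holds for some $p\in(1,\infty)$ and some cube $Q\Subset\Omega$; (iii′) it holds for all such $p$ and $Q$;*
- *(iv) $(DE_p)$ holds for some $p\in(1,\infty)$; (iv′) it holds for all such $p$.*

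### 1.2. Previous proofs

**Necessity of the John condition.** Under the separation property, Buckley and Koskela [BK] derived the John condition from the Sobolev–Poincaré inequality. Jiang, Kauranen and Koskela [JKK] derived it from $(DE_p)$, with a restriction in the case $p=n$. For Korn's inequality, the only proof I know is that of [JK]. It has five parts:

1. The separation curves are modified inside Whitney cubes, and a case analysis shows that they remain separation curves.
2. A volume bound for the parts of $\Omega$ cut off by balls is converted into a diameter bound for subarcs, using Whitney chains and a lemma of Astala and Gehring [AG].
3. The equivalence of the diameter and length definitions of John domains is quoted from [MS].
4. The volume bound is obtained from a cut-off rotation, separately for $(K_p)$ and for $(\widehat K_p)$.
5. For $(\widehat K_p)$, the separation property is shown to be independent of the base point.

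**Sufficiency.** Here [JK] quotes the theorem of Acosta, Durán and Muschietti [ADM] that John domains satisfy $(DE_p)$. Its proof builds a kernel from a measurable family of John curves and estimates the resulting singular integral. Later proofs [DRS, DMRT, L] split $f$ into mean-zero pieces attached to Whitney cubes and solve the equation for each piece.

### 1.3. What is new

The contribution is the proof, which is simpler in both directions.

For necessity (Section 2), we use Korn's inequality to bound the volume of a tube around the *unmodified* separation curve. This bound alone forces an explicit inscribed polygon to be a John curve. The polygon need not separate anything, and its length is estimated directly. Parts 1, 3 and 5 above disappear, part 2 becomes a count of disjoint balls and a telescoping sum, and part 4 is done once.

For sufficiency (Section 3), we prove the inequality dual to the divergence equation. Riesz transforms on $\mathbb R^n$ reduce it to the case of a harmonic function, whose gradient can be integrated along a single John curve. This requires no decomposition of functions, no local solution operator and no measurable choice of curves.

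Several ingredients are known ideas, and all of them are proved below in the form needed.

- The cut-off rotation is the test field of [JK].
- The passage from (3) to (4) is a case of the lemma in [AG]. Choosing points on a curve by last exit times is a standard chaining device.
- Reduction to harmonic functions goes back to the proof of Korn's inequality by Kondratiev and Oleinik [KO]. For $p=2$, related links between the divergence equation, harmonic functions and weighted Poincaré inequalities appear in [C, Z].
- The duality argument with the maximal function at the end of Section 3 follows Drelichman and Durán [DD].
- The implications in Section 4 are classical.

### 1.4. Tools

We use the Hahn–Banach theorem, Weyl's lemma, the mean value property, Poincaré's inequality in $W_0^{1,p}$ of a bounded open set, and three further textbook facts.

**(A)** For $F\in L^p(\mathbb R^n,\mathbb R^{n\times n})$, the function $g=-\sum_{i,j}R_iR_jF_{ij}$, where the $R_i$ are the Riesz transforms, satisfies $\Delta g=\sum_{i,j}\partial_i\partial_jF_{ij}$ and $\|g\|_{L^p(\mathbb R^n)}\le C(n,p)\|F\|_{L^p(\mathbb R^n)}$ [S, Chapters II–III].

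**(B)** The Hardy–Littlewood maximal operator $M$ is bounded on $L^p(\mathbb R^n)$ [S, Chapter I].

**(C)** A bounded operator $T$ between Banach spaces is onto if and only if its adjoint is bounded below. In that case every $y$ has a preimage of norm at most $C\|y\|$ [B, Theorems 2.6 and 2.20].

## 2. Korn's inequality implies the John condition

Fix $x_0\in\Omega$ and $C_s\ge1$. To each $z\in\Omega$ attach a small open ball and a large closed ball,
$$B_z=B\big(z,\rho(z)/5\big),\qquad S_z=\overline B\big(z,C_s\rho(z)\big).$$
Let $U_z$ be the component of $\Omega\setminus S_z$ containing $x_0$, with $U_z=\emptyset$ if $x_0\in S_z$.

If $U_z$ is nonempty, it is a connected subset of $\Omega\setminus\partial S_z$ that contains $x_0$ and misses $S_z$. Hence every separation curve $\gamma$ satisfies
$$\gamma([0,t])\subset\Omega\setminus U_{\gamma(t)}\qquad(0\le t\le1).\tag{1}$$
This is all we use of the separation property.

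**Lemma 1.** *If $(\widehat K_p)$ holds for some cube $Q\Subset\Omega$, then there is $\Lambda<\infty$ such that*
$$\Big|\bigcup_{y\in\Omega\setminus U_z}B_y\Big|\le\Lambda\,|B_z|\qquad\text{for all }z\in\Omega.$$

*Proof.* Fix a compact connected set $K\subset\Omega$ containing $Q$ and $x_0$, and let $\delta=\min_K\rho>0$. Fix also a skew-symmetric matrix $A$ with $|A|=1$, and a smooth field $w$ on $\mathbb R^n$ with
$$w(x)=0\ \text{ for }|x|\le\tfrac32,\qquad w(x)=Ax\ \text{ for }|x|\ge2.$$
Then $\varepsilon(w)$ has compact support, so $c=\int_{\mathbb R^n}|\varepsilon(w)|^p$ is finite.

Let $z\in\Omega$ and $r=C_s\rho(z)$. We must bound the measure of the union by a constant times $r^n$. If $2r\ge\delta$, the bound $|\Omega|\le|\Omega|(2r/\delta)^n$ suffices. So assume $2r<\delta$. On $S_z\cap\Omega$ we have $\rho\le\rho(z)+r\le2r$. Thus $K$ misses $S_z$, and so $Q\subset K\subset U_z$.

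Define
$$u(x)=\begin{cases}0,&x\in U_z,\\ r\,w\big((x-z)/r\big),&x\in\Omega\setminus U_z.\end{cases}$$
This field vanishes on $\Omega\cap B(z,3r/2)$ and is smooth on each component of $\Omega\setminus S_z$, so it is smooth on $\Omega$. Both $u$ and $Du$ are bounded, so $u\in W^{1,p}(\Omega,\mathbb R^n)$. Moreover $Du=0$ on $Q$, and $Du=A$ on
$$E=\Omega\setminus\big(U_z\cup\overline B(z,2r)\big).$$
Therefore $(\widehat K_p)$ gives
$$|E|\le\|Du\|_p^p\le C_K^p\|\varepsilon(u)\|_p^p\le c\,C_K^p\,r^n.$$

It remains to see that $B_y\subset E\cup\overline B(z,2r)$ for every $y\in\Omega\setminus U_z$. If $B_y$ misses $S_z$, it lies in a component of $\Omega\setminus S_z$ other than $U_z$, and the inclusion follows. If $B_y$ contains a point $y'\in S_z$, then $\frac45\rho(y)\le\rho(y')\le2r$. Hence $B_y$ has diameter at most $r$ and lies in $\overline B(z,2r)$. ∎

**Lemma 2.** *Let $\gamma:[0,1]\to\Omega$ be a curve from $x$ to $x_0$ such that*
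$$\Big|\bigcup_{0\le s\le t}B_{\gamma(s)}\Big|\le\Lambda\,|B_{\gamma(t)}|\qquad(0\le t\le1).\tag{2}$$
*Then some polygon inscribed in $\gamma$ is a John curve from $x$ to $x_0$ with $C_J=1/(n\Lambda)$.*

*Proof.* Put $t_0=0$, and write $z_k=\gamma(t_k)$ and $\rho_k=\rho(z_k)$. As long as $t_k<1$, let
$$t_{k+1}=\max\{t\in[0,1]:|\gamma(t)-z_k|\le\rho_k/2\}.$$
Since $\gamma$ is uniformly continuous and $\rho\circ\gamma$ has a positive minimum, the process ends with $0=t_0<\dots<t_m=1$.

Let $j<k<m$ and $d=|z_j-z_k|$. Since $t_{j+1}\le t_k<1$, maximality of $t_{j+1}$ and continuity give $\rho_j\le2d$. Then $\rho_k\le\rho_j+d\le3d$, so $(\rho_j+\rho_k)/5\le d$. Thus the balls $B_{z_0},\dots,B_{z_{m-1}}$ are pairwise disjoint, and (2) at $t=t_k$ yields
$$\sigma_k:=\Big(\sum_{j=0}^k\rho_j^n\Big)^{1/n}\le\Lambda^{1/n}\rho_k\qquad(0\le k<m).\tag{3}$$
With $\sigma_{-1}=0$, it follows that
$$\rho_k^n=\sigma_k^n-\sigma_{k-1}^n\le n\sigma_k^{n-1}(\sigma_k-\sigma_{k-1})\le n\Lambda^{1-1/n}\rho_k^{n-1}(\sigma_k-\sigma_{k-1}).$$
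Divide by $\rho_k^{n-1}$, sum, and use (3) again:
$$\sum_{j=0}^k\rho_j\le n\Lambda^{1-1/n}\sigma_k\le n\Lambda\rho_k\qquad(0\le k<m).\tag{4}$$

Consider the polygon with vertices $z_0=x,z_1,\dots,z_m=x_0$. Its side $[z_k,z_{k+1}]$ has length at most $\rho_k/2$. So every point $y$ of that side lies in $\Omega$ and has $\rho(y)\ge\rho_k/2$. By (4), the length of the polygon from $x$ to $y$ is at most $\frac12\sum_{j\le k}\rho_j\le n\Lambda\rho(y)$. ∎

By (1) and Lemma 1, if $(\widehat K_p)$ holds then all separation curves satisfy (2) with the same $\Lambda$. Lemma 2 therefore gives:

**Proposition 3.** *If $\Omega$ has the separation property and satisfies $(\widehat K_p)$ for some $p$ and some $Q$, then $\Omega$ is a John domain.*

## 3. The John condition implies Nečas's inequality

For a matrix field $F$ write $(\operatorname{Div}F)_i=\sum_j\partial_jF_{ij}$. We use Nečas's inequality in the following form.

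- $(N_p)$: if $f\in L^p(\Omega)$ and $F\in L^p(\Omega,\mathbb R^{n\times n})$ satisfy $\nabla f=\operatorname{Div}F$ as distributions in $\Omega$, then $\|f-f_\Omega\|_p\le C\|F\|_p$.

Recall that $\|f-f_\Omega\|_p\le2\|f-a\|_p$ for every $a\in\mathbb R$.

**Proposition 4.** *Every John domain satisfies $(N_p)$ for all $p\in(1,\infty)$.*

*Proof.* In this proof $C$ depends only on $n$ and $p$.

*Step 1: reduction to a harmonic function.* Extend $F$ by zero and take $g$ from (A). On $\Omega$ put $h=f-g$ and $G=F-gI$. Since $\Delta f=\sum_{i,j}\partial_i\partial_jF_{ij}=\Delta g$ in $\Omega$, we have
$$\Delta h=0,\qquad\nabla h=\operatorname{Div}G,\qquad\|g\|_p+\|G\|_p\le C\|F\|_p.$$
By Weyl's lemma we may take $h$ smooth.

Fix a radial $\psi\in C_c^\infty(B(0,1))$ with $\int\psi=1$. For $z\in\Omega$ let $r=\rho(z)/2$ and $\psi_z(y)=r^{-n}\psi((y-z)/r)$. The mean value property gives
$$\nabla h(z)=\int\psi_z\nabla h\,dy=-\int G\,\nabla\psi_z\,dy.$$
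On the support of $\psi_z$ we have $|y-z|<r\le\rho(y)\le3r$. Hence
$$|\nabla h(z)|\le C\int_\Omega\mathbf 1_{\{|y-z|<\rho(y)\}}\frac{|G(y)|}{\rho(y)^{n+1}}\,dy.\tag{5}$$

*Step 2: integration along a John curve.* Let $\gamma$ be a John curve from $x$ to $x_0$, and put $b=1+2/C_J$. If $y\in\Omega$ and $|y-\gamma(t)|<\rho(y)$, then $C_Jt\le\rho(\gamma(t))<2\rho(y)$. Consequently
$$t<b\rho(y)\qquad\text{and}\qquad|x-y|\le t+\rho(y)<b\rho(y).$$
Integrate (5) along $\gamma$ and exchange the order of integration. For fixed $y$, the contributing values of $t$ have measure at most $b\rho(y)$, and there are none unless $|x-y|<b\rho(y)$. Thus, for every $x\in\Omega$,
$$|h(x)-h(x_0)|\le Cb\int_\Omega\mathbf 1_{\{|x-y|<b\rho(y)\}}\frac{|G(y)|}{\rho(y)^n}\,dy.\tag{6}$$

*Step 3: duality.* Let $0\le\varphi\in L^{p'}(\Omega)$, extended by zero. By (6), Tonelli's theorem, Hölder's inequality and (B),
$$\begin{aligned}
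\int_\Omega|h-h(x_0)|\,\varphi\,dx
&\le Cb\int_\Omega\frac{|G(y)|}{\rho(y)^n}\int_{B(y,b\rho(y))}\varphi(x)\,dx\,dy\\
&\le Cb^{n+1}\int_\Omega|G|\,M\varphi\,dy
\le Cb^{n+1}\|G\|_p\|\varphi\|_{p'}.
\end{aligned}$$
So $\|h-h(x_0)\|_p\le Cb^{n+1}\|F\|_p$. Since $f=h+g$,
$$\|f-f_\Omega\|_p\le2\|f-h(x_0)\|_p\le Cb^{n+1}\|F\|_p.\qquad∎$$

## 4. Closing the cycle

**Proposition 5.** *On every bounded domain, $(N_p)$ is equivalent to $(DE_{p'})$, $(N_p)$ implies $(K_p)$, and $(K_p)$ implies $(\widehat K_p)$ for every cube $Q\Subset\Omega$.*

*Proof.* **$(N_p)\Leftrightarrow(DE_{p'})$.** Give $X=W_0^{1,p'}(\Omega,\mathbb R^n)$ the norm $\|Dv\|_{p'}$, which is equivalent to the usual one by Poincaré's inequality. By (C), $(DE_{p'})$ holds if and only if the adjoint of $\operatorname{div}:X\to L_0^{p'}(\Omega)$ is bounded below.

The dual of $L_0^{p'}(\Omega)$ is $L^p(\Omega)/\mathbb R$, whose norm is comparable to $\|f-f_\Omega\|_p$. The adjoint sends $f$ to the functional $v\mapsto\int_\Omega f\operatorname{div}v$. The map $v\mapsto Dv$ embeds $X$ isometrically in $L^{p'}(\Omega,\mathbb R^{n\times n})$. By Hahn–Banach, the norm of this functional is therefore the minimum of $\|F\|_p$ over all $F$ with
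$$\int_\Omega f\operatorname{div}v=\int_\Omega\sum_{i,j}F_{ij}\,\partial_jv_i\qquad\text{for all }v\in X.$$
Test fields are dense in $X$, so this condition means $\nabla f=\operatorname{Div}F$. Hence the adjoint is bounded below exactly when $(N_p)$ holds.

**$(N_p)\Rightarrow(K_p)$.** For $u\in W^{1,p}(\Omega,\mathbb R^n)$ we have, as distributions,
$$\partial_k\kappa_{ij}(u)=\partial_j\varepsilon_{ik}(u)-\partial_i\varepsilon_{jk}(u).$$
For fixed $i,j$ this says $\nabla\kappa_{ij}(u)=\operatorname{Div}F$, where $F_{kl}=\delta_{lj}\varepsilon_{ik}(u)-\delta_{li}\varepsilon_{jk}(u)$. If $\kappa(u)$ has mean zero, $(N_p)$ gives $\|\kappa(u)\|_p\le C\|\varepsilon(u)\|_p$. Since $Du=\varepsilon(u)+\kappa(u)$, this proves $(K_p)$.

**$(K_p)\Rightarrow(\widehat K_p)$.** Let $A$ be the mean of $\kappa(u)$ over $\Omega$. Applying $(K_p)$ to $u(x)-Ax$ gives $\|Du-A\|_p\le C_K\|\varepsilon(u)\|_p$. Combine this with
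$$\|Du\|_p\le\|Du-A\|_p+|A|\,|\Omega|^{1/p},\qquad|A|\,|Q|^{1/p}\le\|Du-A\|_p+\|Du\|_{L^p(Q)}.\qquad∎$$

**Proof of the Theorem.** For each $p\in(1,\infty)$ and each cube $Q\Subset\Omega$, Propositions 4, 5 and 3 give
$$\text{John}\ \Longrightarrow\ (N_p)\ \Longrightarrow\ (K_p)\ \Longrightarrow\ (\widehat K_p)\ \Longrightarrow\ \text{John},\qquad\qquad(N_p)\iff(DE_{p'}).$$
The separation property is used only in $(\widehat K_p)\Rightarrow\text{John}$. The John condition involves neither $p$ nor $Q$, and $p\mapsto p'$ is a bijection of $(1,\infty)$. So all seven statements are equivalent. ∎
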